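\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tors}{tors}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\st}{st}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Hilbert functions of one-dimensional almost complete intersections -- with an application to a question of Dimca and Saito}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
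Let $f$ define a projective hypersurface with arbitrary isolated singularities. We show that the jacobian module $N(f)$ is in each degree at most as large as the Milnor algebra of a smooth hypersurface of the same degree. This answers a question of Dimca and Saito. The difference of the two Hilbert functions is moreover unimodal, but not always log-concave, which settles a question of Sticlaru. The bound and the unimodality hold for all graded almost complete intersections of dimension one. We also compute $N(f)$ for a family of surfaces. It contains counterexamples to Dimca's conjecture on the coincidence and stability thresholds, and shows that every finite sequence of natural numbers occurs inside the Hilbert function of a jacobian module.
\end{abstract}

\section{Introduction}

The question of how many conditions a system of homogeneous equations imposes in a given degree was treated by Hilbert and Macaulay. The answer is simplest for $n$ forms $f_1,\ldots,f_n\in P:=\C[x_1,\ldots,x_n]$ without common zero in $\PP^{n-1}$. Let $d_i$ be their degrees and $J$ the ideal they generate, and put
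\[
T:=\sum_{i=1}^n(d_i-1),\qquad \sum_k\gamma_kt^k:=\prod_{i=1}^n(1+t+\ldots+t^{d_i-1}).
\]
Then $P/J$ is a Gorenstein ring with $\dim (P/J)_k=\gamma_k=\gamma_{T-k}$. This applies to the partial derivatives of a form $f$ of degree $d$ that defines a smooth hypersurface $V\subset\PP^{n-1}$. In that case $T=n(d-2)$, the ring $P/J$ is the {\em Milnor algebra} $M(f)$, and by Griffiths \cite{Gr} the primitive Hodge numbers of $V$ are among the $\gamma_k$.

If $V$ acquires isolated singularities, then $M(f)$ has dimension one, and for large $k$ the number $\dim M(f)_k$ equals the total Tjurina number $\tau$ of $V$, see \cite{CD}. Let $I$ be the saturation of $J$ with respect to $\m=(x_1,\ldots,x_n)$. The symmetry is now carried by the {\em jacobian module}
\[
N(f):=I/J=H^0_\m(M(f)).
\]

\begin{theorem}[van Straten--Warmt \cite{vSW}, Sernesi \cite{Se}, Dimca--Saito \cite{DS}]
The module $N(f)$ is self-dual, and $\dim N(f)_k=\dim N(f)_{T-k}$ for all $k$.
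\end{theorem}

Passing from a smooth to a singular hypersurface makes $M(f)$ larger, and passing from $M(f)$ to $N(f)$ makes it smaller again. Dimca and Saito \cite[Question 1]{DS} asked whether the second effect always outweighs the first, that is, whether
\begin{equation}\label{question}
\dim N(f)_k\le\gamma_k\qquad\text{for all }k.
\end{equation}
(Their grading is shifted by $n$ against ours.) They observed that this is so if the partial derivatives have no non-trivial relations of low degree, for instance if $V$ is nodal. Sticlaru \cite[Question 1.3]{St} went further and asked whether the sequence $\gamma_k-\dim N(f)_k$ is log-concave and unimodal. He proved this when $I$ is a complete intersection.

The closest earlier work is that of Dimca and Sticlaru. Let $H_1$ be the module of relations $\sum a_i\,\partial_if=0$ modulo the Koszul relations.

\begin{theorem}[Dimca--Sticlaru \cite{DSt}]\label{dst}
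In generic coordinates, the map
\[
H_1\lra (P/I)(1-d),\qquad (a_1,\ldots,a_n)\mapsto a_1,
\]
is injective if and only if all singularities of $V$ are weighted homogeneous. In that case \eqref{question} holds.
\end{theorem}

So this map cannot be used for other singularities. In this paper we show that the numerical consequence of its injectivity is nevertheless always true.

\begin{theorem}\label{mainA}
Let $f$ be a form of degree $d\ge2$ that defines a singular hypersurface in $\PP^{n-1}$ with only isolated singularities. Then
\[
\dim N(f)_k<\gamma_k\qquad\text{for }0\le k\le T,
\]
and both sides vanish for all other $k$. The sequence $\gamma_k-\dim N(f)_k$ is symmetric and unimodal. It need not be log-concave, even for nodal surfaces.
\end{theorem}

A second problem concerns the two ends of the Hilbert function of $M(f)$. The {\em coincidence threshold} and the {\em stability threshold} are
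\begin{align*}
\ct(f)&:=\max\{q\mid \dim M(f)_k=\gamma_k\text{ for all }k\le q\},\\
\st(f)&:=\min\{q\mid \dim M(f)_k=\tau\text{ for all }k\ge q\}.
\end{align*}
Dimca conjectured that $\ct(f)+\st(f)\ge T$ for every hypersurface with isolated singularities, see \cite{D1} and the first conjecture in \cite[\S3]{DP}. This is true if $I$ is a complete intersection \cite{DP}, and for plane curves \cite{D2}. It fails in all higher dimensions.

\begin{theorem}\label{mainB}
For every $n\ge4$ and every odd $d\ge7$ there is a hypersurface of degree $d$ in $\PP^{n-1}$ with a single singular point for which
\[
\ct(f)+\st(f)=T-1 .
\]
\end{theorem}

The first of these examples is the septic $x^6w+y^7+z^7+x^4y^2z=0$.

Unlike its complement, the Hilbert function of $N(f)$ need not be unimodal. Conca found a quintic surface for which $N(f)$ has Hilbert series $t^5+t^7$, see \cite[\S1]{St}. In fact any pattern of values can appear.

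\begin{theorem}\label{mainC}
Let $a_1,\ldots,a_m$ be non-negative integers. For every sufficiently large $d$ there are a surface $f=0$ of degree $d$ in $\PP^3$ with a single singular point and an integer $k$ such that
\[
\dim N(f)_{k+i}=a_i,\qquad i=1,\ldots,m.
\]
\end{theorem}

We begin with the duality for Koszul homology, which turns \eqref{question} into a statement about quotients of an artinian complete intersection. Next we extract roots of the equations in a matrix algebra, and so compare these quotients with order ideals in a box. This gives the bound for almost complete intersections of arbitrary degrees. We then turn to hypersurfaces and compute the examples.

\section{Duality and Hilbert functions}

Let $n\ge2$ and let $f_1,\ldots,f_n\in P$ be forms of degrees $d_1\ge\ldots\ge d_n\ge1$. The zero form is allowed. We assume that they define a {\em one-dimensional almost complete intersection}, by which we mean that $\dim P/J=1$ for $J=(f_1,\ldots,f_n)$. Let $I$ be the saturation of $J$, let $N=I/J$, and let $H_1$ be the first homology of the Koszul complex on the $f_i$, graded so that the differentials preserve degrees. We write
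\[
h(k):=\dim(P/I)_k,\qquad \lambda_k:=\dim N_k,\qquad \nu_k:=\dim (H_1)_k ,
\]
and denote by $\tau$ the value of $h(k)$ for large $k$. The numbers $T$ and $\gamma_k$ are as in the introduction, and
\[
s:=\sum_{i=1}^{n-1}(d_i-1)=T-d_n+1 .
\]

We may assume that $f_1,\ldots,f_{n-1}$ is a regular sequence. Indeed, suppose that $f_1,\ldots,f_{i-1}$ is regular, with $i\le n-1$. The associated primes of the ideal it generates have height $i-1<n-1$. So none of them contains all of $f_i,\ldots,f_n$, and none contains $\m$. Hence none contains the part of degree $d_i$ of $(f_i,\ldots,f_n)$. A general form $cf_i+\sum_{j>i}a_jf_j$ of degree $d_i$, with $c\in\C^*$, avoids them all, and we substitute it for $f_i$. This changes neither $J$ nor the Koszul homology. We put
\[
R:=P/(f_1,\ldots,f_{n-1}).
\]

The module $H_1$ is the dualising module of $P/I$, see Pellikaan \cite{Pe} and van Straten--Warmt \cite[\S4]{vSW}. The numerical form of this duality is also known (\cite{D1}, \cite[Corollaries 2 and 4]{DS}, \cite[\S1]{DP}). We include a proof in order to fix the shifts.

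\begin{proposition}\label{duality}
For all $k\in\Z$ one has
\[
\dim(P/J)_k=\gamma_k+\nu_k,\qquad \nu_k=\tau-h(T-k).
\]
Consequently
\begin{equation}\label{formula}
\gamma_k-\lambda_k=h(k)-\nu_k=h(k)+h(T-k)-\tau .
\end{equation}
\end{proposition}

\begin{proof}
As $f_1,\ldots,f_{n-1}$ is regular, there is an exact sequence
\begin{equation}\label{sequence}
0\lra H_1\lra R(-d_n)\stackrel{f_n}{\lra}R\lra P/J\lra0 .
\end{equation}
The Hilbert series of $R$, multiplied by $1-t^{d_n}$, is $\sum\gamma_kt^k$. This gives the first formula.

The ring $R$ is Gorenstein of dimension one, with $\omega_R=R(s-1)$. Since $N$ has finite length and $R$ has positive depth, $\Hom_R(N,R)=0$. Therefore
\[
H_1=\Hom_R(P/J,R)(-d_n)=\Hom_R(P/I,R)(-d_n)=\omega_{P/I}(-T).
\]
By graded local duality \cite[\S3.6]{BrH}, the space $(\omega_{P/I})_j$ is dual to $H^1_\m(P/I)_{-j}$. As $H^0_\m(P/I)=0$, the latter has dimension $\tau-h(-j)$. This gives the second formula. Finally, \eqref{formula} follows from $\dim(P/J)_k=\lambda_k+h(k)$.
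\end{proof}

Choose a linear form $\ell$ that is a non-zero divisor on $R$. The associated primes of $P/I$ are minimal primes of $R$, so $\ell$ is also a non-zero divisor on $P/I$. Thus
\begin{equation}\label{hvector}
b_k:=h(k)-h(k-1)
\end{equation}
is the Hilbert function of $P/(I,\ell)$. This ring is a quotient of $R/\ell R$, which is an artinian complete intersection in $n-1$ variables with equations of degrees $d_1,\ldots,d_{n-1}$. This is the only property of $I$ that we will use.

\section{Quotients of zero-dimensional complete intersections}

In this section $S=\C[x_1,\ldots,x_c]$, and $g_1,\ldots,g_c\in S$ is a regular sequence of forms of degrees $e_1,\ldots,e_c\ge1$. We consider the box
\[
Q:=\{\alpha\in\N^c\mid \alpha_i\le e_i-1\text{ for all }i\},
\]
ordered componentwise, with rank function $|\alpha|=\sum\alpha_i$. A subset $\Delta\subset Q$ is an {\em order ideal} if $\alpha\le\beta\in\Delta$ implies $\alpha\in\Delta$. We write $\Delta(k)$ for its set of elements of rank $k$.

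The Eisenbud--Green--Harris conjecture \cite{EGH}, in its usual form, says that every graded quotient of $S/(g_1,\ldots,g_c)$ has the Hilbert function of an order ideal in $Q$. The inequalities we are after are linear, so an {\em average} of such functions will do, and for this there is a direct argument. It rests on a classical fact about generalised Clifford algebras, see \cite{Ch} and \cite{BH}.

\begin{proposition}\label{root}
For every form $g\in S$ of degree $e\ge1$ there is a square matrix $C$ of linear forms with $C^e=g\cdot\mathrm{Id}$.
\end{proposition}

\begin{proof}
The $e$-th powers of linear forms span $S_e$, and scalars have $e$-th roots. So $g$ is a sum of $e$-th powers of linear forms. We use induction on their number, the case of one summand being clear. Let $g=g'+l^e$ and $(C')^e=g'\cdot\mathrm{Id}$.

Let $\zeta$ be a primitive $e$-th root of unity. On a vector space with basis $v_j$, $j\in\Z/e$, define $Dv_j=\zeta^jv_j$ and $Ev_j=v_{j+1}$. Then $D^e=E^e=\mathrm{Id}$ and $DE=\zeta ED$. The matrices $A=C'\otimes D$ and $A'=l\cdot\mathrm{Id}\otimes E$ satisfy $AA'=\zeta A'A$. In the expansion of $(A+A')^e$, the coefficient of $(A')^jA^{e-j}$ is therefore the Gaussian binomial coefficient at $\zeta$, which vanishes for $0<j<e$. Hence $C=A+A'$ satisfies $C^e=A^e+(A')^e=g\cdot\mathrm{Id}$.
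\end{proof}

\begin{theorem}\label{average}
Let $\mathfrak a\subset S$ be a homogeneous ideal that contains $g_1,\ldots,g_c$. Then there are an integer $r\ge1$ and order ideals $\Delta_1,\ldots,\Delta_r\subset Q$ such that
\[
\dim(S/\mathfrak a)_k=\frac1r\sum_{j=1}^r\#\Delta_j(k)\qquad\text{for all }k.
\]
\end{theorem}

\begin{proof}
Choose $r_i\times r_i$ matrices $C_i$ of linear forms with $C_i^{e_i}=g_i\cdot\mathrm{Id}$. Put $r=r_1\cdots r_c$ and
\[
U:=S^{r_1}\otimes_S\cdots\otimes_SS^{r_c}=S^r,
\]
with generators in degree $0$. We let a new variable $y_i$ of degree one act on $U$ by $C_i$ on the $i$-th factor. These operators are $S$-linear and commute with each other. So $U$ becomes a graded module over $S[y_1,\ldots,y_c]$, on which $y_i^{e_i}$ acts as multiplication by $g_i$.

As $U$ is finite and free over $S$, it is a Cohen--Macaulay module of dimension $c$ over $S[y_1,\ldots,y_c]$. The module $U/(y_1,\ldots,y_c)U$ is a quotient of $U/(g_1,\ldots,g_c)U$, so it has finite length. Hence $y_1,\ldots,y_c$ is a system of parameters for $U$, and therefore a $U$-regular sequence. It follows that $U/(y_1,\ldots,y_c)U$ has Hilbert series
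\[
(1-t)^c\cdot\frac{r}{(1-t)^c}=r .
\]
By the graded Nakayama lemma, $U$ is generated over $\C[y]=\C[y_1,\ldots,y_c]$ by a basis $u_1,\ldots,u_r$ of $U_0$.

The subspace $\mathfrak aU$ is stable under the $y_i$, because they are $S$-linear. So $W:=U/\mathfrak aU$ is a graded $\C[y]$-module that is generated by $u_1,\ldots,u_r$ and killed by all $y_i^{e_i}$. Let $W^j$ be the $\C[y]$-submodule generated by $u_1,\ldots,u_j$. Then $W^j/W^{j-1}\cong\C[y]/\mathfrak b_j$ for a homogeneous ideal $\mathfrak b_j$ that contains all $y_i^{e_i}$. Fix a term order. The monomials outside the initial ideal of $\mathfrak b_j$ form a basis of $\C[y]/\mathfrak b_j$, and their exponents form an order ideal $\Delta_j\subset Q$. Thus $\dim W_k=\sum_j\#\Delta_j(k)$. On the other hand $W\cong(S/\mathfrak a)^r$ as a graded $S$-module.
\end{proof}

\begin{remark}
The module $U$ is an Ulrich module over the complete intersection with equations $y_i^{e_i}=g_i(x)$, of the kind constructed by Herzog, Ulrich and Backelin \cite{HUB}. The use of such modules to compare the invariants of two rings goes back to the work of Hanes \cite{Ha} on Lech's conjecture.
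\end{remark}

We recall the following theorem. A chain in $Q$ is called {\em symmetric} if for some $a$ it consists of exactly one element of each of the ranks $a,a+1,\ldots,\sigma-a$, where $\sigma:=\sum(e_i-1)$.

\begin{theorem}[de Bruijn--van Ebbenhorst Tengbergen--Kruyswijk \cite{BTK}]
The box $Q$ is a disjoint union of symmetric chains.
\end{theorem}

\begin{corollary}\label{heavy}
Let $\mathfrak a$ be as in Theorem \ref{average}. If $i\le j$ are integers with $i+j\ge\sigma$, then
\[
\dim(S/\mathfrak a)_i\ge\dim(S/\mathfrak a)_j .
\]
\end{corollary}

\begin{proof}
By Theorem \ref{average} it is enough to show $\#\Delta(i)\ge\#\Delta(j)$ for an order ideal $\Delta\subset Q$. Fix a decomposition of $Q$ into symmetric chains. Let $\beta\in\Delta(j)$, and let its chain start in rank $a$. Then $j\le\sigma-a$, so $a\le\sigma-j\le i\le j$. Hence the chain has an element $\alpha$ of rank $i$. As $\alpha\le\beta$, it lies in $\Delta$. Different $\beta\in\Delta(j)$ lie on different chains, so the map $\beta\mapsto\alpha$ is injective.
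\end{proof}

\section{The bound for almost complete intersections}

We return to the notation of Section 2.

\begin{theorem}\label{bound}
Let $f_1,\ldots,f_n$ be forms of degrees $d_1\ge\ldots\ge d_n\ge1$ that define a one-dimensional almost complete intersection, and put $\varepsilon_k:=\gamma_k-\lambda_k$. Then:
\begin{itemize}
\item[(i)] $\varepsilon_k=\varepsilon_{T-k}$ for all $k$, and $\varepsilon_{k-1}\le\varepsilon_k$ for $2k\le T+1$.
\item[(ii)] $\lambda_k<\gamma_k$ for $0\le k\le T$, and $\lambda_k=\gamma_k=0$ for all other $k$.
\item[(iii)] $\nu_k\le h(k-d_n)$ for all $k$. Equivalently, $\varepsilon_k\ge h(k)-h(k-d_n)$.
\end{itemize}
\end{theorem}

\begin{proof}
We apply Corollary \ref{heavy} to the quotient $P/(I,\ell)$ of $R/\ell R$. Here $\sigma=s$, so the numbers \eqref{hvector} satisfy
\begin{equation}\label{bij}
b_i\ge b_j\qquad\text{whenever } i\le j\text{ and }i+j\ge s .
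\end{equation}
Moreover $b_j=0$ for $j>s$, and so $h(j)=\tau$ for $j\ge s$.

(i) The symmetry is visible in \eqref{formula}. The same formula gives
\[
\varepsilon_k-\varepsilon_{k-1}=b_k-b_{T+1-k}.
\]
If $2k\le T+1$, then $k\le T+1-k$, and the sum of the two indices is $T+1\ge s$. So the difference is non-negative by \eqref{bij}.

(ii) Since $T\ge s$, we have $\varepsilon_0=h(0)+h(T)-\tau=1$. By (i) it follows that $\varepsilon_k\ge1$ for $0\le k\le T$. For $k<0$ both $\gamma_k$ and $\lambda_k$ vanish, and by symmetry they also vanish for $k>T$.

(iii) Put $a=k-d_n$, so that $T-k=s-1-a$. By Proposition \ref{duality} the claim reads
\[
h(a)+h(s-1-a)\ge\tau .
\]
This is unchanged if $a$ is replaced by $s-1-a$, so we may assume $a\le s-1-a$. For $j\ge s-a$ we then have $s-j\le a<j$, and \eqref{bij} gives
\[
\tau-h(s-1-a)=\sum_{j\ge s-a}b_j\le\sum_{j\ge s-a}b_{s-j}=h(a).\qedhere
\]
\end{proof}

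Summing the second form of (iii) over all $k$, we obtain a bound for the length of $N$.

\begin{corollary}\label{length}
One has $\dim_\C(I/J)\le d_n\,(d_1\cdots d_{n-1}-\tau)$.
\end{corollary}

\begin{remark}
(i) If $f_n=0$, then $I=J$ and $H_1=R(-d_n)$. In this case Theorem \ref{bound}(iii) is an equality for all $k$, and so is Corollary \ref{length}.

(ii) For jacobian ideals, Theorem \ref{bound}(iii) says that in each degree the source of the map in Theorem \ref{dst} is no larger than its target, whether or not that map is injective.
\end{remark}

\section{Application to projective hypersurfaces with isolated singularities}

\subsection{The questions of Dimca--Saito and Sticlaru}

Let $f$ be as in Theorem \ref{mainA}. Its partial derivatives define a one-dimensional almost complete intersection with $d_1=\ldots=d_n=d-1$. So Theorem \ref{bound}(i) and (ii) give all assertions of Theorem \ref{mainA} except the last one, for which we need an example.

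\begin{example}
Let $\Delta\subset\N^3$ be the order ideal of all $\alpha$ such that $|\alpha|\le5$, or $\alpha_3=0$ and $|\alpha|\le7$. We regard $\Delta$ as a set $Z$ of $71$ points in $\C^3\subset\PP^3$. The products $\prod_i\binom{X_i}{\alpha_i}$ with $|\alpha|\le k$ form a basis of the polynomials of degree at most $k$. Those with $\alpha\notin\Delta$ vanish on $Z$, and those with $\alpha\in\Delta$ are linearly independent on $Z$ by triangularity. So the Hilbert function of $Z$ counts the $\alpha\in\Delta$ with $|\alpha|\le k$:
\[
h(5)=56,\qquad h(6)=63,\qquad h(k)=71\quad\text{for }k\ge7 .
\]

For large $d$ the sheaf $\mathcal I_Z^2(d)$ is generated by global sections. A general section $f$ defines a surface that is smooth outside $Z$, by Bertini's theorem, and its quadratic part at each point of $Z$ is non-degenerate. So the surface is nodal and $I$ is the ideal of $Z$. Taking $d$ so large that also $T\ge14$, we get from \eqref{formula} that $\varepsilon_k=h(k)$ for $k\le7$. Hence
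\[
\varepsilon_6^2=3969<3976=\varepsilon_5\,\varepsilon_7 .
\]
So the sequence $\varepsilon_k$ is not log-concave, and Theorem \ref{mainA} is proved.
\end{example}

\subsection{A family of surfaces}

Now let $P=\C[x,y,z,w]$. For a graded $P$-module $W$, let $\tors(W)$ be the submodule of elements killed by a power of $w$. If $W'\subset W$ is a submodule such that $w$ is a non-zero divisor on $W/W'$, then $\tors(W)=\tors(W')$.

\begin{definition}
For a finite-dimensional graded $\C[y,z]$-module $V$ and a form $b\in\C[y,z]$ we put
\[
V\langle b\rangle:=\text{image of }\bigl((0:_Vb)\lra V/bV\bigr).
\]
We write $V[x,w]$ for the $P$-module $V\otimes_\C\C[x,w]$.
\end{definition}

The module $V\langle b\rangle$ records the Jordan blocks of size one of the multiplication by $b$. For a linear form acting on an artinian algebra, such modules are among the central simple modules of Harima and Watanabe \cite{HW}.

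\begin{proposition}\label{peel}
Let $e\ge2e'>0$ be integers, and let $g=b+x^{e-e'}g'$ be a form, with $b\in\C[y,z]$ and $g'\in P$. Then
\[
\tors\bigl(V[x,w]/(x^e,g)\bigr)\cong\tors\bigl(V\langle b\rangle[x,w]/(x^{e'},g')\bigr)(e'-e).
\]
\end{proposition}

\begin{proof}
Put $\delta=e-e'$ and $W=V[x,w]/(x^e)$. Then $\delta\ge e'$ and $2\delta\ge e$. So $g$ acts as $b$ both on $W/x^\delta W$ and on $x^\delta W\cong \bigl(V[x,w]/(x^{e'})\bigr)(-\delta)$. Omitting the shifts, the snake lemma gives an exact sequence
\[
\frac{(0:_Vb)[x,w]}{(x^\delta)}\stackrel{\partial}{\lra}\frac{(V/bV)[x,w]}{(x^{e'})}\stackrel{x^\delta}{\lra}W/gW\lra\frac{(V/bV)[x,w]}{(x^\delta)}\lra0 ,
\]
in which $\partial$ is induced by multiplication with $g'$. The last term is free over $\C[w]$, so $\tors(W/gW)\cong\tors(\operatorname{coker}\partial)(-\delta)$.

Let $W'$ be the submodule $V\langle b\rangle[x,w]/(x^{e'})$ of the target of $\partial$. The image of $\partial$ is $g'W'$, and the quotient of the target by $W'$ is free over $\C[w]$. Hence $\tors(\operatorname{coker}\partial)=\tors(W'/g'W')$.
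\end{proof}

We apply this to the modules $\Lambda(p,q):=\C[y,z]/(y^p,z^q)$. Let $p\ge2p'>0$ and $q\ge2q'>0$. The annihilator of $b=y^{p'}z^{q'}$ in $\Lambda(p,q)$ is generated by $y^{p-p'}$ and $z^{q-q'}$. The monomials $y^iz^j$ in it that are not divisible by $b$ fill two disjoint rectangles:
\[
p-p'\le i<p,\quad 0\le j<q'\qquad\text{and}\qquad 0\le i<p',\quad q-q'\le j<q .
\]
Each rectangle spans the submodule of $\Lambda(p,q)/(b)$ generated by one of the two generators. Therefore
\begin{equation}\label{corners}
\Lambda(p,q)\langle y^{p'}z^{q'}\rangle\cong\Lambda(p',q')(p'-p)\oplus\Lambda(p',q')(q'-q).
\end{equation}

\begin{theorem}\label{family}
Let $p_1,\ldots,p_r$ and $q_1,\ldots,q_r$ be positive integers with $p_i\ge2p_{i+1}$ and $q_i\ge2q_{i+1}$ for $1\le i<r$. Put $e_i=p_i+q_i$, let $d\ge2e_1$, and put $p_0=q_0=d-1$. Then the surface defined by
\[
f=x^{d-1}w+y^d+z^d+\sum_{i=1}^rx^{d-e_i}y^{p_i}z^{q_i}
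\]
has $(0:0:0:1)$ as its only singular point, and $N(f)$ has Hilbert series
\[
t^{d-2}\,\frac{(1-t^{p_r})(1-t^{q_r})}{(1-t)^2}\,\prod_{i=1}^r\bigl(t^{p_{i-1}-p_i}+t^{q_{i-1}-q_i}\bigr).
\]
\end{theorem}

\begin{proof}
We have $f_w=x^{d-1}$ and
\begin{equation}\label{congruence}
f_y\equiv d\,y^{d-1},\qquad f_z\equiv d\,z^{d-1}\pmod{x^{d-e_1}} .
\end{equation}
Put $a=d-1-e_1\ge1$, $e_{r+1}=1$ and $g_{r+1}=(d-1)w$, and define
\[
g_i=(d-e_i)\,y^{p_i}z^{q_i}+x^{e_i-e_{i+1}}g_{i+1},\qquad i=r,\ldots,1 .
\]
Then $f_x=x^ag_1$. So the partial derivatives vanish exactly where $x=y=z=0$. In particular $x,y,z$ are nilpotent on $M(f)$, and $N(f)=\tors(M(f))$.

Let $R=P/(f_w,f_y,f_z)$ and $V_0=\Lambda(p_0,q_0)$. By \eqref{congruence} the forms $x,f_y,f_z$ are a regular sequence, so $x$ is a non-zero divisor on $P/(f_y,f_z)$. Hence multiplication by $x^a$ induces an isomorphism
\begin{equation}\label{shift}
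(R/x^{e_1}R)(-a)\cong x^aR .
\end{equation}
Both $a$ and $e_1$ are at most $d-e_1$, so \eqref{congruence} also gives
\[
R/x^{e_1}R=V_0[x,w]/(x^{e_1}),\qquad R/x^aR=V_0[x,w]/(x^a).
\]
As $M(f)=R/x^ag_1R$, we obtain an exact sequence
\[
0\lra\bigl(V_0[x,w]/(x^{e_1},g_1)\bigr)(-a)\lra M(f)\lra V_0[x,w]/(x^a)\lra0 ,
\]
whose last term is free over $\C[w]$. So $N(f)$ is the torsion of the first term.

Put $V_i=V_{i-1}\langle y^{p_i}z^{q_i}\rangle$. Since $e_i\ge2e_{i+1}$ for $1\le i\le r$, we can apply Proposition \ref{peel} $r$ times. The shifts add up to $a+e_1-e_{r+1}=d-2$, and we arrive at
\[
N(f)\cong\tors\bigl(V_r[x,w]/(x,w)\bigr)(2-d)=V_r(2-d).
\]
The inequalities $p_{i-1}\ge2p_i$ and $q_{i-1}\ge2q_i$ hold for $i=1$ too, because $d\ge2e_1$. By \eqref{corners} and induction, $V_i$ is a direct sum of $2^i$ shifted copies of $\Lambda(p_i,q_i)$. The degrees of their generators are enumerated by the first $i$ factors of the product in the statement. For $i=r$ this gives the formula.
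\end{proof}

\begin{proof}[Proof of Theorem \ref{mainC}]
Let $c_2,\ldots,c_r$ be the list that contains $m+i$ exactly $a_i$ times, for $i=1,\ldots,m$, and $2m+1$ once. Starting from $p_r=q_r=1$, define for $i=r,\ldots,2$
\[
q_{i-1}=2p_i,\qquad p_{i-1}=q_{i-1}+(p_i-q_i)+c_i .
\]
Then $p_i\ge q_i$ for all $i\ge1$, so the hypotheses of Theorem \ref{family} hold for every $d\ge2(p_1+q_1)$. The two exponents in the $i$-th factor of the product differ by $c_i$ if $i\ge2$, and by $p_1-q_1=c_2+\ldots+c_r$ if $i=1$. Up to a power of $t$, the Hilbert series of $N(f)$ is therefore
\[
(1+t^{c_2+\ldots+c_r})\prod_{i=2}^r(1+t^{c_i}).
\]
The exponent in the first factor exceeds $2m$, and so does the sum of any two of the $c_i$. Hence the coefficient of $t^{m+i}$ is $a_i$ for $1\le i\le m$.
\end{proof}

\subsection{The two thresholds}

Let $f$ define a singular hypersurface with isolated singularities. By Proposition \ref{duality} and the symmetry of $\gamma_k$ we have
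\[
\dim M(f)_k-\gamma_k=\nu_k,\qquad \dim M(f)_{T-k}-\tau=\gamma_k-h(k)=\lambda_k-\nu_k .
\]
Let $k_0$ be the least $k$ with $\nu_k\ne0$, and $k_1$ the least $k$ with $\lambda_k\ne\nu_k$. Then $\ct(f)=k_0-1$ and $\st(f)=T-k_1+1$, so
\begin{equation}\label{thresholds}
\ct(f)+\st(f)=T-(k_1-k_0).
\end{equation}
Thus Dimca's inequality fails exactly when $N(f)$ and $H_1$ begin in the same degree and have the same dimension there. The following statement contains Theorem \ref{mainB}.

\begin{theorem}
Let $p\ge2$, $d=2p+3$ and $n\ge4$. Then
\[
f=x^{d-1}w+y^d+z^d+x^{p+2}y^pz+u_1^d+\ldots+u_{n-4}^d
\]
defines a hypersurface in $\PP^{n-1}$ with a single singular point, and
\[
\ct(f)=3p+2,\qquad\st(f)=T-3p-3 .
\]
\end{theorem}

\begin{proof}
First let $n=4$. This is the case $r=1$, $(p_1,q_1)=(p,1)$ of Theorem \ref{family}, so
\[
\sum_k\lambda_kt^k=(t^{3p+3}+t^{4p+2})(1+t+\ldots+t^{p-1}).
\]
As $p\ge2$, we get $\lambda_k=0$ for $k<3p+3$, $\lambda_{3p+3}=1$ and $\lambda_{3p+4}\le2$.

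Let $R=P/(f_w,f_y,f_z)$ as before. By \eqref{sequence}, $\nu_k$ is the dimension of $(0:_Rf_x)$ in degree $k-2p-2$. By \eqref{shift}, a homogeneous element $v\in R$ kills $f_x$ if and only if its class $\bar v$ in $V_0[x,w]/(x^{p+1})$ kills
\[
g_1=(p+2)\,y^pz+(d-1)\,x^pw .
\]
Suppose this is so and $\bar v\ne0$. Then the coefficient of the lowest power of $x$ in $\bar v$ is a non-zero element of $V_0[w]$ that is killed by $y^pz$. Since $V_0=\Lambda(2p+2,2p+2)$, this element lies in the ideal $(y^{p+2},z^{2p+1})$, and so $\deg v\ge p+2$.

Thus $(0:_Rf_x)$ contains $x^{p+1}R$ and agrees with it in degrees at most $p+1$. The ring $R$ has no relations in degree $p+2$ or below. We conclude that $\nu_k=0$ for $k<3p+3$, $\nu_{3p+3}=1$ and $\nu_{3p+4}\ge4$. Hence $k_0=3p+3$ and $k_1=3p+4$, as required.

For $n>4$, the modules $M(f)$ and $H_1$ are obtained from those of the surface by tensoring over $\C$ with $\C[u_1,\ldots,u_{n-4}]/(u_1^{d-1},\ldots,u_{n-4}^{d-1})$. The same holds for $N(f)$, which is still the $w$-torsion of $M(f)$. So $\sum\lambda_kt^k$ and $\sum\nu_kt^k$ are multiplied by the same polynomial with constant term $1$. This does not change $k_0$ and $k_1$.
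\end{proof}

\begin{example}
For the septic $f=x^6w+y^7+z^7+x^4y^2z$ one has $T=20$ and $\tau=152$. Counting monomials in the description above gives the following values.
\[
\begin{array}{c|ccccccc}
k&7&8&9&10&11&12&13\\ \hline
\gamma_k&104&125&140&146&140&125&104\\
\dim M(f)_k&104&125&141&150&152&152&152\\
\dim N(f)_k&0&0&1&2&1&0&0\\
h(k)&104&125&140&148&151&152&152
\end{array}
\]
So $\ct(f)=8$ and $\st(f)=11$. The Hilbert function of $M(f)$ becomes constant one step before that of the singular scheme.
\end{example}

\section{Some open problems}

The upper bound for $N(f)$ holds without conditions on the singularities. Several related questions are not answered by our methods.

\begin{itemize}
\item In all counterexamples above, $\ct(f)+\st(f)$ falls short of $T$ by exactly one. Can the difference $k_1-k_0$ in \eqref{thresholds} be arbitrarily large?

\item The surfaces in Theorems \ref{mainB} and \ref{mainC} have a point of multiplicity $d-1$. Does Dimca's inequality hold if all singularities are weighted homogeneous? Is the Hilbert function of $N(f)$ unimodal for nodal hypersurfaces?

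\item Theorem \ref{mainC} prescribes a segment of the Hilbert function of $N(f)$. Is every finite symmetric sequence of non-negative integers, up to a shift, the whole Hilbert function of a jacobian module?

\item Our proof of Theorem \ref{bound}(iii) compares dimensions only. Are there natural filtrations on $H_1$ and $P/I$, and a natural injection between the associated graded spaces, that extend the map of Theorem \ref{dst} to arbitrary isolated singularities?
\end{itemize}

\end{document}
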